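\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\X}{{\bf X}}
\newcommand{\x}{{\bf x}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bu}{{\bf u}}
\newcommand{\V}{\mathcal V}

\begin{document}
\title{Sharp Bounds on the Financial Value of Directed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permuter, Kim, and Weissman proved that causal side information raises
the optimal growth of a portfolio by at most the directed information
from the side information to the market. We replace this inequality by
best possible ones. For any given market, with or without transaction
costs, we find the largest gain compatible with a given amount of
directed information. We then solve the extremal problem over all
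frictionless markets of $m$ stocks whose price relatives on each day
differ by a factor of at most $\rho$. The answer is an explicit function
determined by the values of zero-sum games with $m$ rows and payoffs in
$\{0,1\}$. It holds at every horizon, is attained in rate by stationary
ergodic markets, and is strictly below the directed information
precisely when the latter exceeds an explicit threshold. We also give a
sharp bound for unbounded price relatives. As a by-product, we find the
largest capacity of a locally differentially private channel with $m$
inputs.
\end{abstract}

\section{Introduction}
Kelly~\cite{Kelly} gave mutual information a monetary meaning: in
repeated horse races, it is the growth rate that side information adds
to an optimal gambler's wealth. Barron and Cover~\cite{BC} found that in
a memoryless stock market this identity turns into an upper bound. For
markets with memory, the relevant quantity is Massey's directed
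information~\cite{Massey},
\begin{equation}
I(Y^n\to \X^n):=\sum_{i=1}^n I(Y^i;\X_i|\X^{i-1}).
\end{equation}
Let $\Delta W(\X^n||Y^n)$ be the increase in optimal expected log wealth
when $Y^n$ is revealed causally to an investor in the market $\X^n$.
Permuter, Kim, and Weissman~\cite[Theorem~3]{PKW} proved that, when
trading is free of costs,
\begin{equation}\label{e_pkw}
\Delta W(\X^n||Y^n)\le I(Y^n\to \X^n),
\end{equation}
with equality for horse races. The recent survey~\cite{Survey} quotes
the bound in the same form.

In a horse race all assets but one become worthless, so it is natural to
ask how much of \eqref{e_pkw} can be collected in other markets. Several
partial answers are known. Erkip and Cover~\cite{EC} gave a
single-letter characterization of the value of rate-limited descriptions
in i.i.d.\ markets and studied its slope at rate zero.
Tepedelenlioglu~\cite{Tep} bounded the one-period gain by the entropy of
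the index of the best stock. Bounds proportional to the square root of
mutual information hold for bounded or sub-Gaussian
losses~\cite{XR,GLW}. Links between growth and rate distortion theory or
rational inattention appear in~\cite{ME,RSS}, and horse races with
transaction costs are treated in~\cite{IC}. To our knowledge, the best
possible bound for a given number of stocks and a given range of returns
has not been determined, even for memoryless markets.

This paper determines that bound. We first fix the market
(Sec.~\ref{s_given}), allowing transaction costs, and show that
\begin{equation}\label{e_intro1}
\sup_{Y^n:\,I(Y^n\to\X^n)\le R}\Delta W(\X^n||Y^n)
=\inf_{s\ge1}\frac{R+W_s^*(\X^n)}{s}-W_1^*(\X^n).
\end{equation}
Here $W_s^*$ is the optimal growth without side information after all
payoffs are raised to the power $s$; the term $s=1$ is \eqref{e_pkw}.
Our main result (Sec.~\ref{s_spread}) concerns frictionless markets of
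$m$ stocks whose price relatives on each day are within a factor $\rho$
of one another. With $R=\frac1n I(Y^n\to\X^n)$, it states that
\begin{equation}\label{e_intro2}
\frac1n\Delta W(\X^n||Y^n)\le\inf_{s\ge1}\ \max_{q\in\V_m}
\left[\frac{R+\log(1-q+q\rho^s)}{s}-\log(1-q+q\rho)\right],
\end{equation}
where $\V_m$ is the finite set of values of $0$--$1$ matrix games with
$m$ rows. The right side cannot be lowered for any $m$, $\rho$, or $R$.
The same section gives a sharp bound that requires only a second moment.
Finally, we apply \eqref{e_intro2} to local differential privacy
(Sec.~\ref{s_privacy}).

The mechanism behind \eqref{e_intro1} is the parametric formula of rate
distortion theory~\cite{Blahut}. For one period, Robson, Samuelson, and
Steiner~\cite{RSS} identified that formula with a growth-optimal
portfolio problem, and a dynamic version for additive payoffs is due to
Steiner, Stewart, and Mat\v{e}jka~\cite{SSM}. We adapt these ideas to
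whole trading paths. The principal new step is the passage from
\eqref{e_intro1} to \eqref{e_intro2}, in Lemmas~\ref{l_balanced}
and~\ref{l_reverse}, together with the matching markets of
Lemma~\ref{l_market}.

\section{Preliminaries: Causal Conditioning and Convexity}
Logarithms are natural, $[m]:=\{1,\ldots,m\}$ with $m\ge2$ stocks, and
$d(a||q):=a\log\frac aq+(1-a)\log\frac{1-a}{1-q}$. Random variables take
values in standard Borel spaces, and all kernels and strategies are
measurable. Following Kramer~\cite{Kramer}, we write
\[
\pi(y^n||x^{n-1}):=\prod_{i=1}^n\pi(y_i|y^{i-1},x^{i-1})
\]
for a causal kernel. On general alphabets the product denotes
composition of kernels. The next lemma is a known variational formula
(see, e.g., \cite{CS}).

\begin{lemma}[Variational form of directed information]\label{l_var}
Let $P$ be the law of $(X^n,Y^n)$, and let $Q_\pi$ be the law obtained
by drawing $X^n\sim P_{X^n}$ and then $Y^n\sim\pi(\cdot||X^{n-1})$. Then
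\[
I(Y^n\to X^n)\le D(P||Q_\pi),
\]
with equality when $\pi$ is the kernel $p(y^n||x^{n-1})$ induced by $P$.
\end{lemma}

\begin{IEEEproof}
Under $Q_\pi$, the law of $Y_i$ given $(X^{i-1},Y^{i-1})$ is the $i$th
factor $\pi_i$ of $\pi$, and the law of $X_i$ given $(X^{i-1},Y^i)$ is
$P_{X_i|X^{i-1}}$. The chain rule in the order $Y_1,X_1,Y_2,X_2,\ldots$
gives
\[
D(P||Q_\pi)=I(Y^n\to X^n)
+\sum_{i=1}^n E\,D(P_{Y_i|X^{i-1},Y^{i-1}}||\pi_i),
\]
and both claims follow.
\end{IEEEproof}

We also use the standard change of measure inequality: if
$D(P||Q)<\infty$, $T\ge0$, and $E_Q[T]\le1$, then
$E_P[\log^+T]<\infty$ and
\begin{equation}\label{e_gibbs}
E_P[\log T]\le D(P||Q).
\end{equation}
It follows by applying Jensen's inequality to $T/(dP/dQ)$, whose mean
under $P$ is at most one.

\begin{lemma}[Supporting lines]\label{l_lines}
Let $F:[0,\infty)\to\mathbb R$ be concave and nondecreasing, with
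$0\le F(R)\le R$. Then
\[
F(R)=\inf_{s\ge1}\Big\{\frac Rs+\sup_{r\ge0}\Big[F(r)-\frac rs\Big]\Big\}.
\]
\end{lemma}

\begin{IEEEproof}
The choice $r=R$ shows that every expression in braces is at least
$F(R)$. The function $F$ has a supergradient $\lambda\in[0,1]$ at $R$
(take $\lambda=1$ if $R=0$). If $\lambda>0$, the expression equals
$F(R)$ at $s=1/\lambda$. If $\lambda=0$, it is at most $R/s+F(R)$, and we
let $s\to\infty$.
\end{IEEEproof}

\section{Portfolio Theory: A Given Market}\label{s_given}
We begin with a description of wealth that covers horse races,
frictionless stock markets, and markets with costs. We then prove
\eqref{e_intro1} for all of them at once.

\subsection{Investment with Causal Side Information and Transaction Costs}
Let $\X_i=(X_{i1},\ldots,X_{im})$ be the vector of nonnegative price
relatives on day $i$. A unit of initial capital that is held in stock
$k_i$ on day $i$, for $i=1,\ldots,n$, returns a \emph{payoff}
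$g(k^n,\x^n)\ge0$. A \emph{strategy} divides the capital causally among
these paths:
\[
b(k^n||\x^{n-1},y^n):=\prod_{i=1}^n b(k_i|k^{i-1},\x^{i-1},y^i),
\]
where each factor is a probability mass function on $[m]$. The final
wealth is
\begin{equation}\label{e_wealth}
S(\x^n||y^n):=\sum_{k^n}b(k^n||\x^{n-1},y^n)\,g(k^n,\x^n).
\end{equation}

The \emph{frictionless} market of~\cite{PKW} has $g=\prod_i x_{ik_i}$.
Indeed, a sequence of portfolios $\bb(\x^{i-1},y^i)$ is a strategy that
ignores $k^{i-1}$, and \eqref{e_wealth} then equals
$\prod_i\bb^t(\x^{i-1},y^i)\x_i$. Conversely, the total capital that any
strategy places in each stock on day $i$ is a function of
$(\x^{i-1},y^i)$. Normalizing these amounts gives portfolios with the
same wealth.

\emph{Proportional transaction costs} correspond to
\[
g(k^n,\x^n)=x_{1k_1}\prod_{i=2}^n c(k_{i-1},k_i)\,x_{ik_i},
\]
where selling one unit of value of stock $j$ buys $c(j,k)\in[0,1]$ units
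of value of stock $k$, and $c(k,k)=1$. The factors of $b$ then specify
what fraction of each holding is moved to each stock.

In this section $g$ is any nonnegative measurable function such that
$G:=\max_{k^n}g(k^n,\X^n)$ satisfies $E|\log G|<\infty$. Let
$W^*(\X^n||Y^n)$ be the supremum of $E[\log S(\X^n||Y^n)]$ over all
strategies. For $s\ge1$ define
\begin{equation}\label{e_Ws}
W_s^*(\X^n):=\sup_b E\Big[\log\sum_{k^n}b(k^n||\X^{n-1})\,g(k^n,\X^n)^s\Big],
\end{equation}
the supremum being over strategies without side information. These
quantities are finite: the sum in \eqref{e_Ws} is at most $G^s$, and it
is at least $m^{-n}G^s$ for the uniform strategy. The gain due to side
information is
\[
\Delta W(\X^n||Y^n):=W^*(\X^n||Y^n)-W_1^*(\X^n)\ge 0.
\]
We consider only finite directed information. Nothing is lost, since the
path attaining $G$ is side information on a finite alphabet and is at
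least as valuable as any other.

\subsection{The Exact Value of Directed Information}

\begin{theorem}[Largest gain in a given market]\label{t_given}
Fix $g$ and the law of $\X^n$. For every $R\ge0$,
\begin{equation}\label{e_given}
\sup_{Y^n:\,I(Y^n\to\X^n)\le R}\Delta W(\X^n||Y^n)
=\inf_{s\ge1}\frac{R+W_s^*(\X^n)}{s}-W_1^*(\X^n).
\end{equation}
The supremum is over all joint laws with the given marginal, and it is
unchanged if $Y^n$ is restricted to finite alphabets.
\end{theorem}

Thus no upper bound that depends only on the market and on a bound $R$
for the directed information can be smaller than \eqref{e_given}. This
applies in particular to \eqref{e_pkw} and to the entropy bound
of~\cite{Tep}.

\begin{IEEEproof}
{\em Converse:} Fix $s\ge1$, side information $Y^n$, and a strategy $b$
whose wealth $S$ satisfies $E[\log S]>-\infty$. Let
$\pi=p(y^n||\x^{n-1})$ and $Q=Q_\pi$. By Lemma~\ref{l_var},
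$D(P||Q)=I(Y^n\to\X^n)<\infty$. Define
\[
\bar b(k^n||\x^{n-1}):=\int b(k^n||\x^{n-1},y^n)\,\pi(dy^n||\x^{n-1}).
\]
The $k^i$-marginal of the right side is
$\int b(k^i||\x^{i-1},y^i)\,\pi(dy^i||\x^{i-1})$, which depends on the
market only through $\x^{i-1}$. Taking ratios of successive marginals
shows that $\bar b$ is a strategy without side information.

Put $Z:=\sum_{k^n}\bar b(k^n||\X^{n-1})g(k^n,\X^n)^s$. By convexity of
$t\mapsto t^s$,
\[
E_Q[S^s|\X^n]\le Z.
\]
Hence $S=0$ on $\{Z=0\}$, almost surely under $Q$ and therefore also
under $P$. Since $S>0$ almost surely under $P$, the same holds for $Z$.
Let $T:=S^s/Z$ on $\{Z>0\}$ and $T:=0$ elsewhere. Then $E_Q[T]\le1$, and
\begin{align}
s\,E[\log S]&=E[\log T]+E[\log Z]\nonumber\\
&\stackrel{(a)}{\le} I(Y^n\to\X^n)+W_s^*(\X^n),\label{e_converse}
\end{align}
where (a) uses \eqref{e_gibbs} and \eqref{e_Ws}. The expectation may be
split because $\log T$ and $\log Z$ have integrable positive parts.

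{\em Achievability:} Let $F(R)$ be the left side of \eqref{e_given},
restricted to finite alphabets. It is nondecreasing, and
$0\le F(R)\le R$ by \eqref{e_converse} with $s=1$. It is also concave.
To see this, choose between two side information sequences by a coin
that is independent of $\X^n$, and include the coin in $Y_1$. Both the
directed information and the gain are then averaged.

Fix $s\ge1$ and a strategy $b$ without side information such that
$Z(\x^n):=\sum_{k^n}b(k^n||\x^{n-1})g(k^n,\x^n)^s$ satisfies
$E[\log Z(\X^n)]>-\infty$. Generate $Y^n\in[m]^n$ according to
\[
p(y^n|\x^n)=\frac{b(y^n||\x^{n-1})\,g(y^n,\x^n)^s}{Z(\x^n)}.
\]
Lemma~\ref{l_var} with $\pi=b$ gives
\[
r:=I(Y^n\to\X^n)\le s\,E[\log g(Y^n,\X^n)]-E[\log Z(\X^n)]<\infty.
\]
An investor who holds stock $Y_i$ on day $i$ has wealth $g(Y^n,\X^n)$.
Therefore
\[
F(r)-\frac rs\ge\frac1sE[\log Z(\X^n)]-W_1^*(\X^n).
\]
Optimizing over $b$ yields
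$\sup_r[F(r)-r/s]\ge W_s^*(\X^n)/s-W_1^*(\X^n)$, and
Lemma~\ref{l_lines} completes the proof.
\end{IEEEproof}

Requiring that $s=1$ attain the infimum in \eqref{e_given} gives the
following.

\begin{corollary}[Range in which \eqref{e_pkw} is sharp]
The supremum in \eqref{e_given} equals $R$ if and only if
\[
R\le\inf_{s>1}\frac{W_s^*(\X^n)-sW_1^*(\X^n)}{s-1}.
\]
\end{corollary}

For a horse race with winners $X^n$ and odds $o$,
\cite[Theorem~1]{PKW} gives $W_s^*=sE[\log o(X^n)]-H(X^n)$. The
threshold is then $H(X^n)$, which covers every possible value of the
directed information.

\begin{example}[Costs can raise the value of information]
Let $n=m=2$ and let $J$ be uniform on $\{1,2\}$. Let $\X_1=(J,J)$, and
let $\X_2$ be the $J$th unit vector. Without costs, the side information
$Y_1=J$ is worthless, because $\X_1$ reveals $J$ in time. Now let
$c(1,2)=c(2,1)=\gamma<1$. The uninformed investor does best by splitting
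evenly on the first day and then moving to stock $J$, which gives wealth
$J(1+\gamma)/2$. The informed investor obtains $J$, so
$\Delta W=\log\frac{2}{1+\gamma}>0$. Hence the gain under costs cannot
be bounded by the frictionless gain.
\end{example}

\section{Portfolio Theory: Markets with Limited Spread}\label{s_spread}
From now on the market is frictionless, the price relatives are
positive, and $E|\log\max_kX_{ik}|<\infty$ for each $i$. In this case
\begin{equation}\label{e_Ws_free}
W_s^*(\X^n)=\sup\sum_{i=1}^nE\Big[\log\sum_{k=1}^m u_k(\X^{i-1})X_{ik}^s\Big],
\end{equation}
where the supremum is over sequences of portfolios $\bu(\x^{i-1})$. The
\emph{spread} of a vector is
$\operatorname{sp}(\x):=\max_kx_k/\min_kx_k$. We first assume that the
spread is bounded, and then only that its logarithm has a second moment.

\subsection{The Sharp Bound for $m$ Stocks}
Consider a zero-sum game whose payoff matrix has $m$ rows and entries in
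$\{0,1\}$, with the row player maximizing. Let $\V_m$ be the set of
values of all such games. It is finite, since repeated columns can be
deleted.

Identify a column with the set $A\subseteq[m]$ on which it equals one,
and write $u(A):=\sum_{k\in A}u_k$. By the minimax theorem, $q\in\V_m$
if and only if there are a probability vector $\bu$ and a random set
$A\subseteq[m]$ with
\begin{equation}\label{e_game}
u(A)\ge q\ \text{ a.s.},\qquad \Pr(k\in A)\le q\ \text{ for all }k.
\end{equation}
In particular, $\V_{m-1}\subseteq\V_m$. Inspection gives
$\V_1=\{0,1\}$, $\V_2=\{0,\frac12,1\}$, and
$\V_3=\{0,\frac13,\frac12,\frac23,1\}$. For $\rho>1$ define
\begin{align}
\Psi_{m,\rho}(s)&:=\max_{q\in\V_m}
\Big[\frac1s\log(1-q+q\rho^s)-\log(1-q+q\rho)\Big],\label{e_Psi}\\
\Phi_{m,\rho}(R)&:=\inf_{s\ge1}\Big[\frac Rs+\Psi_{m,\rho}(s)\Big].
\end{align}
Since $\Psi_{m,\rho}(1)=0$, we have $\Phi_{m,\rho}(R)\le R$.

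\begin{theorem}[Sharp bound on the increase in growth rate]\label{t_main}
Let $m\ge2$ and $\rho>1$, and consider markets of $m$ stocks with
$\operatorname{sp}(\X_i)\le\rho$ almost surely for all $i$.
\begin{enumerate}
\item For every such market, every $n$, and every $Y^n$,
\begin{equation}\label{e_main}
\frac1n\Delta W(\X^n||Y^n)\le\Phi_{m,\rho}\Big(\frac1nI(Y^n\to\X^n)\Big).
\end{equation}
\item For every $n$ and $R\ge0$, there are such a market and side
information with
\[
I(Y^n\to\X^n)\le nR,\qquad
\Delta W(\X^n||Y^n)\ge n\Phi_{m,\rho}(R)-\log\rho.
\]
\item For every $R\ge0$, there are such a market and side information,
jointly stationary and ergodic on finite alphabets, with
\[
\lim_{n\to\infty}\frac1nI(Y^n\to\X^n)\le R,\qquad
\lim_{n\to\infty}\frac1n\Delta W(\X^n||Y^n)=\Phi_{m,\rho}(R).
\]
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, the first of which explains why game
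values appear. Call a random set $A\subseteq[m]$ \emph{balanced} if
$\Pr(k\in A)$ does not depend on $k$. This is a probabilistic form of
Shapley's balanced collections~\cite{Shapley}.

\begin{lemma}[Balanced random sets]\label{l_balanced}
Let $\phi$ be continuously differentiable and strictly concave on
$[0,1]$. For every probability vector $\bu$ on $[m]$ and every balanced
random set $A\subseteq[m]$,
\[
E[\phi(u(A))]\le\max_{q\in\V_m}\phi(q).
\]
\end{lemma}

\begin{IEEEproof}
We use induction on $m$. For $m=1$ we have $u(A)\in\{0,1\}=\V_1$. For
$m\ge2$, the laws $w=(w_A)$ of balanced sets form a polytope
$\mathcal P$. The function
\[
J(\bu,w):=\sum_Aw_A\,\phi(u(A))
\]
is continuous on a compact set and linear in $w$. It therefore has a
joint maximizer $(\bu,w)$ in which $w$ is a vertex of $\mathcal P$. It
suffices to bound $J$ at this maximizer.

Suppose that $u_k=0$ for some $k$. Then $A\setminus\{k\}$ is balanced on
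the remaining $m-1$ points and has the same weight as $A$. The claim
follows from the induction hypothesis and $\V_{m-1}\subseteq\V_m$.

Suppose instead that all $u_k$ are positive. Optimality in $\bu$ implies
that
\[
\frac{\partial J}{\partial u_k}=\sum_{A\ni k}w_A\,\phi'(u(A))
\]
does not depend on $k$. Put $\kappa:=\sum_Aw_A\phi'(u(A))$ and
$z_A:=w_A[\phi'(u(A))-\kappa]$. Then $\sum_Az_A=0$, the sum
$\sum_{A\ni k}z_A$ does not depend on $k$, and $z_A=0$ whenever $w_A=0$.
Consequently $w\pm\epsilon z\in\mathcal P$ for small $\epsilon>0$. Since
$w$ is a vertex, $z=0$.

Because $\phi'$ is strictly decreasing, $u(A)$ takes a single value $q$
on the support of $w$. As $A$ is balanced, for every $k$,
\[
\Pr(k\in A)=\sum_ju_j\Pr(j\in A)=E[u(A)]=q.
\]
Thus \eqref{e_game} holds, so $q\in\V_m$, and $J(\bu,w)=\phi(q)$.
\end{IEEEproof}

The second lemma reverses the power mean inequality. When both means
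have the same weights, the best constant is classical~\cite{Specht} and
corresponds to maximizing over all $q\in[0,1]$ in \eqref{e_Psi}. An
investor is free to change the weights, and this freedom reduces $[0,1]$
to $\V_m$. Below, $\ell(t):=1-t+t\rho$, and $\x_A$ is the vector equal
to $\rho$ on $A$ and to $1$ elsewhere.

\begin{lemma}[Reverse power mean inequality with free weights]
\label{l_reverse}
Let $s\ge1$ and $C:=\exp\Psi_{m,\rho}(s)$. For every portfolio $\bu$
there is a portfolio $\bb$, which may be chosen as a Borel function of
$\bu$, such that
\begin{equation}\label{e_reverse}
\Big(\sum_ku_kx_k^s\Big)^{1/s}\le C\,\bb^t\x
\qquad\text{whenever }\operatorname{sp}(\x)\le\rho.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $s=1$ take $\bb=\bu$. For $s>1$ let $f(t):=(1-t+t\rho^s)^{1/s}$,
which is positive, increasing, smooth, and strictly concave on $[0,1]$.
By the definition of $C$, the function $\phi:=f-C\ell$ is nonpositive on
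$\V_m$.

Consider the feasible and bounded linear program
\begin{align}
\text{minimize }\ &\textstyle\sum_k\beta_k\nonumber\\
\text{subject to }\ &\beta\ge0,\qquad
\beta^t\x_A\ge f(u(A))\ \text{ for all }A\subseteq[m].\label{e_lp}
\end{align}
Its dual maximizes $\sum_A\mu_Af(u(A))$ over $\mu\ge0$ such that every
coordinate of $\sum_A\mu_A\x_A$ is at most one. Write a nonzero feasible
$\mu$ as $\tau w$, where $\tau>0$ and $w$ is the law of a random set
$A$. With $q_k:=\Pr(k\in A)$ and $q:=\max_kq_k$, feasibility means that
$\tau\ell(q)\le1$.

Enlarge $A$ to a set $A'$ as follows: whenever $q_k<q$ and $k\notin A$,
add $k$ with probability $(q-q_k)/(1-q_k)$. Then $\Pr(k\in A')=q$ for
all $k$, and
\begin{align*}
\sum_A\mu_Af(u(A))
&\stackrel{(a)}{\le}\tau E[f(u(A'))]\\
&\stackrel{(b)}{\le}\tau C\,E[\ell(u(A'))]\\
&\stackrel{(c)}{=}\tau C\ell(q)\le C,
\end{align*}
where (a) holds because $f$ is increasing, (b) is
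Lemma~\ref{l_balanced} applied to $\phi$, and (c) holds because $\ell$
is affine and $E[u(A')]=q$.

By duality, \eqref{e_lp} has a feasible point with
$0<\sum_k\beta_k\le C$. Set $\bb:=\beta/\sum_k\beta_k$. At $\x=\x_A$ the
left side of \eqref{e_reverse} equals $f(u(A))$, so \eqref{e_reverse}
holds at all vertices of the cube $[1,\rho]^m$. It extends to the cube
because the left side is convex in $\x$, and to all $\x$ of spread at
most $\rho$ by homogeneity. Finally, the pairs $(\bu,\bb)$ satisfying
\eqref{e_reverse} form a compact set, so the lexicographically smallest
admissible $\bb$ is a Borel function of $\bu$.
\end{IEEEproof}

The third lemma turns each game into a market.

\begin{lemma}[Markets built from games]\label{l_market}
Let $q\in\V_m\cap(0,1)$ and $a\in[0,1]$. There is a one-day market $\X$
with values in $\{1,\rho\}^m$, and side information $Y\in[m]$, such that
\[
I(Y;\X)=d(a||q),\qquad \Delta W(\X||Y)\ge a\log\rho-\log\ell(q).
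\]
\end{lemma}

\begin{IEEEproof}
Take $\bu$ and $A\sim w$ satisfying \eqref{e_game}. The identity
$E[u(A)]=\sum_ku_k\Pr(k\in A)$ forces $u(A)=q$ almost surely, and
$\Pr(k\in A)=q$ whenever $u_k>0$. It follows that
\begin{equation}\label{e_joint}
\Pr(Y=k,\ \X=\x_A):=
\begin{cases}
u_kw_A\,a/q,&k\in A,\\
u_kw_A\,(1-a)/(1-q),&k\notin A,
\end{cases}
\end{equation}
is a joint law with marginals $\bu$ and $w$, under which stock $Y$
returns $\rho$ with probability $a$. Hence $I(Y;\X)=d(a||q)$, and buying
stock $Y$ gives growth $a\log\rho$. Every stock has mean return at most
$\ell(q)$. By Jensen's inequality, the growth without side information
is at most $\log\ell(q)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t_main}]
{\em Converse:} Apply Lemma~\ref{l_reverse} to each portfolio
$\bu(\X^{i-1})$ in \eqref{e_Ws_free}. The resulting portfolio depends
only on $\X^{i-1}$, so
\[
\frac1sW_s^*(\X^n)\le W_1^*(\X^n)+n\Psi_{m,\rho}(s).
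\]
Theorem~\ref{t_given} now gives, for all $s\ge1$,
\begin{equation}\label{e_linear}
\Delta W(\X^n||Y^n)\le\frac1sI(Y^n\to\X^n)+n\Psi_{m,\rho}(s),
\end{equation}
which is part~1.

{\em Achievability:} Let $\Gamma\subset\mathbb R^2$ consist of the
origin and of those points
\[
(r,\delta)=\big(d(a||q),\ a\log\rho-\log\ell(q)\big),
\qquad q\in\V_m\cap(0,1),\quad a\in[0,1],
\]
for which $\delta\ge0$. This set is compact, and $\delta\le\log\rho$ on
it. By Lemma~\ref{l_market}, each point of $\Gamma$ corresponds to a
one-day market with information $r$ and gain at least $\delta$. For the
origin we use the constant market $(1,\ldots,1)$.

Differentiation shows that
\begin{equation}\label{e_tilt}
\max_{a\in[0,1]}\Big[a\log\rho-\frac1sd(a||q)\Big]
=\frac1s\log(1-q+q\rho^s),
\end{equation}
with maximizer $a=q\rho^s/(1-q+q\rho^s)$. The right side is at least
$\log\ell(q)$ by the power mean inequality, so this maximizer has
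$\delta\ge0$. The terms $q=0,1$ in \eqref{e_Psi} vanish. Therefore
\begin{equation}\label{e_support}
\max_{(r,\delta)\in\Gamma}\Big[\delta-\frac rs\Big]=\Psi_{m,\rho}(s).
\end{equation}

Let $F(R):=\max\{\delta:(r,\delta)\in\operatorname{conv}\Gamma,\ r\le R\}$.
This function is concave and nondecreasing, and \eqref{e_support} with
$s=1$ gives $0\le F(R)\le R$. By \eqref{e_support} and
Lemma~\ref{l_lines}, $F=\Phi_{m,\rho}$. A point attaining $F(R)$ lies on
the boundary of the compact planar set $\operatorname{conv}\Gamma$, so
it is a convex combination of two points of $\Gamma$. We thus obtain
$(r_0,\delta_0),(r_1,\delta_1)\in\Gamma$ with $r_0\le r_1$, and
$\theta\in[0,1]$, such that
\begin{equation}\label{e_mix}
(1-\theta)r_0+\theta r_1\le R,\qquad
(1-\theta)\delta_0+\theta\delta_1=\Phi_{m,\rho}(R).
\end{equation}
Call the corresponding one-day markets market~0 and market~1.

For part~2, use market~1 on $\lfloor\theta n\rfloor$ days and market~0
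on the others, independently from day to day. Directed information and
gains then add over days. The former is at most $nR$. The latter total
at least
$n\Phi_{m,\rho}(R)-|\delta_1-\delta_0|\ge n\Phi_{m,\rho}(R)-\log\rho$.

For part~3, let $U_0,U_1,\ldots$ be Bernoulli$(\theta)$, and let
$(\X_i^{(j)},Y_i^{(j)})$ be copies of market $j\in\{0,1\}$, all mutually
independent. Define
\[
\X_i:=\rho^{2U_i}\,\X_i^{(U_{i-1})},\qquad Y_i:=Y_i^{(U_{i-1})}.
\]
This is a sliding-block function of an i.i.d.\ sequence, so it is
stationary and ergodic. Its spread is at most $\rho$.

The entries of $\X_i$ lie in $\{1,\rho\}$ if $U_i=0$ and in
$\{\rho^2,\rho^3\}$ if $U_i=1$. Hence, for $i\ge2$, the past $\X^{i-1}$
determines $U_{i-1}$. Given $U_{i-1}$, the pair $(\X_i,Y_i)$ is
independent of $(\X^{i-1},Y^{i-1})$. The factor $\rho^{2U_i}$ is
independent of the past and of $(\X_i^{(U_{i-1})},Y_i)$, and it
multiplies the return of every portfolio alike. Therefore each day
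$i\ge2$ contributes $(1-\theta)r_0+\theta r_1$ to the directed
information and at least $(1-\theta)\delta_0+\theta\delta_1$ to the
gain. The first day contributes finite nonnegative amounts to both. Now
\eqref{e_mix} gives the claim about the information rate and shows that
$\liminf\frac1n\Delta W\ge\Phi_{m,\rho}(R)$. The matching bound on the
upper limit follows from \eqref{e_linear}.
\end{IEEEproof}

\begin{corollary}[Information that can be fully converted into growth]
\label{c_threshold}
We have $\Phi_{m,\rho}(R)=R$ if $R\le R_{m,\rho}$, and
$\Phi_{m,\rho}(R)<R$ otherwise, where
\[
R_{m,\rho}:=\max_{q\in\V_m}d\Big(\frac{q\rho}{1-q+q\rho}\,\Big\|\,q\Big).
\]
\end{corollary}

\begin{IEEEproof}
Let $\Lambda_q(s):=\log(1-q+q\rho^s)$. The equality
$\Phi_{m,\rho}(R)=R$ holds if and only if
\[
R\le\frac{s\,\Psi_{m,\rho}(s)}{s-1}
=\max_{q\in\V_m}\Big[\frac{\Lambda_q(s)-\Lambda_q(1)}{s-1}-\Lambda_q(1)\Big]
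\qquad\text{for all }s>1.
\]
By convexity of $\Lambda_q$, each of these finitely many terms decreases
as $s\downarrow1$ to
$\Lambda_q'(1)-\Lambda_q(1)=d(q\rho/\ell(q)||q)$.
\end{IEEEproof}

\begin{example}[Two stocks]
For $m=2$ only $q=\frac12$ matters. Corollary~\ref{c_threshold} and
\eqref{e_tilt} give
\[
\Phi_{2,\rho}(R)=
\begin{cases}
R,& R\le d\big(\frac{\rho}{1+\rho}||\frac12\big),\\[2pt]
a\log\rho-\log\frac{1+\rho}{2},&
R=d(a||\frac12)\text{ with }\frac{\rho}{1+\rho}\le a\le1,\\[2pt]
\log\frac{2\rho}{1+\rho},&R\ge\log2.
\end{cases}
\]
If $\rho=1.1$, then \eqref{e_pkw} is sharp only up to about $0.0011$
nats per day. At $R=d(\frac34||\frac12)\approx0.131$, the largest
possible gain is about $0.023$.
\end{example}

\begin{example}[An asymmetric extremal market]
Let $m=4$ and $\bu=(1,1,1,2)/5$. Let $A$ equal $\{1,2\}$, $\{1,3\}$,
$\{2,3\}$, $\{4\}$ with probabilities $\frac15,\frac15,\frac15,\frac25$.
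Then \eqref{e_game} holds with $q=\frac25$, so $\frac25\in\V_4$, although
its denominator exceeds the number of stocks.

Take $\rho=\frac32$. For $s=2$, the bracket in \eqref{e_Psi} has its
unique maximum over $[0,1]$ at $q=\frac25$, and the maximizer in
\eqref{e_tilt} is $a=\frac35$. Hence, at
$R=d(\frac35||\frac25)\approx0.081$,
\[
\Phi_{m,3/2}(R)=\tfrac35\log\tfrac32-\log\tfrac65\approx0.061
\qquad\text{for all }m\ge4.
\]
At this spread and information rate, the i.i.d.\ four-stock market
\eqref{e_joint} is extremal among markets of every size. Three stocks do
strictly worse, since $\frac25\notin\V_3$.
\end{example}

\subsection{Markets with Unbounded Spread}
A second moment is enough to improve \eqref{e_pkw}, whatever the number
of stocks. Write $t_+:=\max(t,0)$.

\begin{theorem}[Sharp bound under a moment constraint]\label{t_moment}
Let $R,\sigma>0$. If $I(Y^n\to\X^n)\le R$ and
$\frac18\sum_{i=1}^nE[(\log\operatorname{sp}(\X_i))^2]\le\sigma^2$, then
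\begin{equation}\label{e_moment}
\Delta W(\X^n||Y^n)\le R-\big(\sqrt R-\sigma\big)_+^2.
\end{equation}
For every $R$ and $\sigma$, the right side is the supremum of the gain
over all horizons, markets, and side information meeting these
constraints. Two stocks suffice to approach it.
\end{theorem}

\begin{IEEEproof}
{\em Converse:} Fix a portfolio $\bu$ and a vector $\x$. Let
$v:=\log\operatorname{sp}(\x)$ and $K(t):=\log\sum_ku_kx_k^t$. As in
Hoeffding's lemma, $K''(t)$ is the variance of a random variable
confined to an interval of length $v$, so $K''\le v^2/4$. Thus
$K(t)-v^2t^2/8$ is concave and vanishes at zero, and its ratio to $t$ is
nonincreasing for $t>0$. It follows that
$K(s)/s\le K(1)+(s-1)v^2/8$ for $s\ge1$. Substituting in
\eqref{e_Ws_free} and using Theorem~\ref{t_given}, we obtain
\[
\Delta W(\X^n||Y^n)\le\frac Rs+(s-1)\sigma^2.
\]
The choice $s=\max(1,\sqrt R/\sigma)$ gives \eqref{e_moment}.

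{\em Achievability:} Replacing $\sigma$ by $\min(\sigma,\sqrt R)$ leaves
the right side of \eqref{e_moment} unchanged, so assume
$\sigma\le\sqrt R$. For large $n$, take $n$ independent copies of the
market of Lemma~\ref{l_market} with $m=2$, $q=\frac12$,
$\log\rho=v_n:=\sigma\sqrt{8/n}$, and $a=\frac12+\epsilon_n$, where
$\epsilon_n>0$ solves $d(a||\frac12)=R/n$. Both constraints hold, and
$\epsilon_n\sim\sqrt{R/(2n)}$. The gain is at least
\[
n\Big(\epsilon_nv_n-\log\cosh\frac{v_n}{2}\Big),
\]
which tends to $2\sigma\sqrt R-\sigma^2=R-(\sqrt R-\sigma)^2$.
\end{IEEEproof}

\section{Channel Capacity under Local Differential Privacy}\label{s_privacy}
A channel $p(z|k)$ is \emph{$\varepsilon$-locally differentially
private} if $p(z|k)\le e^\varepsilon p(z|j)$ for all inputs $j,k$ and
outputs $z$. For a fixed input distribution, Kairouz, Oh, and
Viswanath~\cite{KOV} reduced the maximization of mutual information over
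such channels to a linear program over two-level vectors like our
$\x_A$. Corollary~\ref{c_threshold} solves the joint maximization over
the channel and the input distribution.

\begin{corollary}[Largest capacity of a private channel]
Let $\rho=e^\varepsilon>1$. The largest capacity of an
$\varepsilon$-locally differentially private channel with $m$ inputs and
finitely many outputs is $R_{m,\rho}$.
\end{corollary}

\begin{IEEEproof}
Let $Y\sim\bu$ be the input and $Z$ the output. The one-day market
$\X:=(p(Z|1),\ldots,p(Z|m))$ has spread at most $\rho$. Every portfolio
$\bb$ satisfies $E[\bb^t\X/\bu^t\X]=1$, so by Jensen's inequality $\bu$
is optimal without side information. Buying stock $Y$ improves on $\bu$
by $I(Y;Z)$. By Theorem~\ref{t_main} and data processing,
\[
I(Y;Z)\le\Phi_{m,\rho}(I(Y;\X))\le\Phi_{m,\rho}(I(Y;Z)).
\]
Corollary~\ref{c_threshold} then forces $I(Y;Z)\le R_{m,\rho}$.

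For equality, let $q\in\V_m\cap(0,1)$ attain $R_{m,\rho}$ and put
$a=q\rho/\ell(q)$ in \eqref{e_joint}. Given an input $k$ with $u_k>0$,
the output $A$ has probability $\rho w_A/\ell(q)$ if $k\in A$, and
$w_A/\ell(q)$ otherwise. Let each remaining input duplicate one of these
inputs. The channel is $\varepsilon$-locally differentially private, and
its mutual information under $\bu$ is $d(a||q)=R_{m,\rho}$.
\end{IEEEproof}

\section{Concluding Remarks}
The bound of~\cite{PKW} is the supporting line of slope one to a concave
tradeoff between directed information and growth. We have found the
whole tradeoff for each market, and its exact upper envelope over
frictionless markets with a given number of stocks and a given spread.
Our sharpness statements concern the most valuable side information with
a given directed information; a particular source may be worth less. As
in~\cite{PKW}, short sales are excluded. Theorem~\ref{t_given} allows
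transaction costs, but we have not determined the counterpart of
$\Phi_{m,\rho}$ for a prescribed cost matrix.

\end{document}
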